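\documentclass[11pt,a4paper]{article}
\usepackage{amsmath, amsfonts, amssymb, tikz, hyperref}

\begin{document}

\title{Short proofs for 4-regular graphs\\ with few hamiltonian cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{center}
\begin{minipage}{125mm}
{\bf Abstract.} Zamfirescu constructed four infinite families of 4-regular graphs with a constant number of hamiltonian cycles. The constants are $144$ for connectivity~2 and $20\,480$ for connectivity~3, and respectively $320$ and $81\,250$ for planar graphs. We give a short, self-contained proof of all four statements, with the same constants and for all orders from $16$, $31$, $19$, and $37$ onwards. A one-vertex induction and a count of the cycle edges at one or three vertices replace the extension lemma of the original proof and the verification of its hypotheses. The same argument lowers $20\,480$ to $8192$.

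\smallskip

{\bf Key words.} Hamiltonian cycle; regular graph; planar graph; connectivity

\smallskip

\textbf{MSC 2020.} 05C45; 05C30; 05C10
\end{minipage}
\end{center}

\vspace{5mm}

\section{Introduction}

According to a conjecture of Sheehan~\cite{Sh75}, no 4-regular graph has exactly one hamiltonian cycle. Haythorpe~\cite{Ha18} proposed that much more is true, namely that the number of hamiltonian cycles of a hamiltonian 4-regular graph is at least exponential in its order. Thomassen and Zamfirescu~\cite{TZ21} refuted this with an infinite family whose members have exactly 216 hamiltonian cycles, and they also gave a 4-connected family with a constant count. There is no such family of planar 4-connected graphs, for which Brinkmann and Van Cleemput~\cite{BV21} established a linear lower bound.

Our subject is the principal result of Zamfirescu's paper~\cite{Za22}, which consists of its Theorems~1 and~2. The first provides 4-regular graphs with exactly 144 hamiltonian cycles for all orders $n \ge 19$, and planar ones with exactly 320 for all $n \ge 22$. The second provides infinitely many 4-regular graphs of connectivity~3 with exactly $20\,480$ hamiltonian cycles, and infinitely many \emph{polyhedral} (planar and 3-connected) ones with exactly $81\,250$. The later articles~\cite{GJLSZ24,Jo23} improve the bounds of~\cite{Za22} for larger degrees, but we know of no other proof of these two theorems.

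In~\cite{Za22} the hamiltonian cycles of a base graph are counted first, and a long zig-zag strip is inserted afterwards. To show that this creates no new cycles, a lemma with five hypotheses examines twelve ways in which a cycle may meet the strip. Its hypotheses include ten statements on the non-existence of hamiltonian paths, which must be checked for each base graph.

We proceed in the opposite order. The strip and a small graph closing one of its ends are treated as a single piece, which meets the rest of the graph at three vertices $a,b,c$. A count made entirely outside this piece shows that no hamiltonian cycle leaves it at $c$. Only its hamiltonian $ab$-paths then matter, and their number is evidently unchanged when the piece grows by one vertex. None of the ten non-existence statements is needed, odd and even orders are treated together, and the planar and non-planar counts are two values of one formula.

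The graphs themselves follow the designs of~\cite{Za22}, and we claim no novelty for them apart from the variation in Proposition~1. The zig-zag idea also occurs in~\cite{TZ21}. Our graph $F$ below corresponds to a fragment used in~\cite{Za22} and traced there to Van Cleemput and Zamfirescu~\cite{VZ18}. The traversal properties of that fragment, and the unused edges of the base graphs, are also noted in~\cite{Za22}.

Section~2 contains the proofs, and Section~3 two closing remarks. We write $h(G)$ for the number of hamiltonian cycles of a graph $G$, and a \emph{$vw$-path} is a path with ends $v$ and $w$. A hamiltonian cycle has an even number of edges leaving any vertex set, and if this number is two, then it covers the set by a single path. A \emph{fan} from a vertex $s$ to a set of three vertices consists of three paths, one from $s$ to each vertex of the set, any two of which share only $s$. One of the paths is trivial if $s$ belongs to the set. Our only external tool is the consequence of Menger's theorem that in a 3-connected graph every vertex has a fan to every set of three vertices.

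\section{On a conjecture of Haythorpe}

The families in this section are counterexamples to the following statement.

\bigskip

\noindent \textbf{Conjecture 1} (Conjecture~4.2 in~\cite{Ha18}). If $G$ is a hamiltonian 4-regular graph on $n \ge 8$ vertices, then $h(G) \ge 9 \cdot 2^{(n+2)/6}$.

\subsection{Two building blocks}

Fix $k \in \{4,5\}$; the value $k = 5$ will give the planar graphs. A \emph{bead} is the $k$-vertex graph obtained from a 4-cycle $1234$, whose vertices we call \emph{corners}, by adding both diagonals if $k = 4$, and a vertex $o$ adjacent to all corners if $k = 5$. A bead is 3-connected and has all symmetries of the square. Up to symmetry, its hamiltonian paths between corners are these:

\begin{center}
\begin{tabular}{l l l}
 & consecutive corners & opposite corners \\
\hline
$k = 4$ & $3214$, \ $3124$ & $1243$, \ $1423$ \\
$k = 5$ & $3o214$, \ $32o14$, \ $321o4$ & $12o43$, \ $14o23$
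\end{tabular}
\end{center}

\noindent Thus there are $k-2$ such paths between consecutive corners and two between opposite corners, and exactly two of the $34$-paths contain the edge $12$.

For distinct vertices $u,v,w$, to \emph{attach a bead at} $(u;v,w)$ is to add a new bead together with the edges $u1$, $u2$, $v3$, and $w4$. All vertices of the bead then have degree~4.

\bigskip

\noindent \textbf{Lemma 1.} \emph{Let a graph contain a bead $B$ attached at $(u;v,w)$. In any hamiltonian cycle, the edges meeting $B$ form a path which covers $B$ and joins two of $u,v,w$. The possibilities for this path are $k$ paths from $u$ to $v$, $k$ paths from $u$ to $w$, and $k$ paths from $v$ to $w$. Of the last kind, $k-2$ avoid $u$ and two pass through $u$.}

\bigskip

\noindent \emph{Proof.} The cycle uses two or four of the edges $u1, u2, v3, w4$. It cannot use only $u1$ and $u2$, as it must leave $V(B) \cup \{u\}$. If it uses two, it contains a hamiltonian path of $B$ between the corresponding corners. This gives $2 + (k-2)$ paths from $u$ to $v$, equally many from $u$ to $w$, and $k-2$ from $v$ to $w$. If it uses all four, it leaves $V(B) \cup \{u\}$ only by $v3$ and $w4$. It then covers this set by one of the two $34$-paths containing $12$, with that edge replaced by $1u2$. \hfill $\Box$

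\bigskip

We say that the cycle \emph{traverses} $B$ from one end of this path to the other. The next lemma supplies the only part of our graphs which grows.

\bigskip

\noindent \textbf{Lemma 2.} \emph{For every $m \ge k+1$ there is a graph $T$ of order $m$, with vertices $a,b,c$ of degrees $2,3,3$ and all other vertices of degree~$4$, such that}

\smallskip

\noindent (i) \emph{$T$ has exactly $k$ hamiltonian $ab$-paths;}

\noindent (ii) \emph{every vertex of $T$ has a fan to $\{a,b,c\}$; and}

\noindent (iii) \emph{if $k = 5$, then $T$ has a plane embedding with $a,b,c$ on a common face.}

\bigskip

\noindent \emph{Proof.} For $m = k+1$, join a new vertex $a$ to the corners $1$ and $2$ of a bead, and put $b := 3$ and $c := 4$. There are $2 + (k-2)$ hamiltonian $ab$-paths. The paths $a$, $a23$, $a14$ form a fan from $a$, and for any other vertex we extend its fan to $\{2,3,4\}$ in the bead by the edge $2a$. For $k = 5$ the cycle $a2341$ bounds a face.

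Given $T$, join a new vertex $a'$ to $a$ and $b$, and let $(a',a,c)$ take the role of $(a,b,c)$; see Fig.~1. The degrees are as required. A hamiltonian $a'a$-path is precisely the edge $a'b$ followed by a hamiltonian $ba$-path of $T$, which proves~(i). For~(ii), extend every fan in $T$ by the edge $ba'$. A fan from $a'$ consists of the trivial path, the edge $a'a$, and the edge $a'b$ followed by the $bc$-path of the fan from $b$ in $T$. For~(iii), draw $a'$ in the common face. Both resulting faces are incident with $a'$ and $a$, and one of them is incident with~$c$. \hfill $\Box$

\begin{center}
\begin{tikzpicture}[scale=0.85, v/.style={circle,fill,inner sep=1.6pt}]
\node[v,label=above:{$1$}] (c1) at (0,1) {};
\node[v,label=right:{$2$}] (c2) at (1,0) {};
\node[v,label=below:{$3$}] (c3) at (0,-1) {};
\node[v,label=left:{$c=4$}] (c4) at (-1,0) {};
\node[v] (o) at (0,0) {};
\node[v] (s1) at (2,1) {};
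\node[v] (s2) at (3,-1) {};
\node[v] (s3) at (4,1) {};
\node[v,label=right:{$b$}] (s4) at (5,-1) {};
\node[v,label=right:{$a$}] (s5) at (6,1) {};
\draw (c1)--(c2)--(c3)--(c4)--(c1) (c1)--(o)--(c3) (c2)--(o)--(c4);
\draw (c1)--(s1)--(s3)--(s5) (c3)--(s2)--(s4);
\draw (c2)--(s1)--(s2)--(s3)--(s4)--(s5);
\end{tikzpicture}\\
Fig.~1: The graph $T$ for $k = 5$ and $m = 10$.
\end{center}

\subsection{Connectivity 2}

\noindent \textbf{Theorem 1.} \emph{For each $n \ge 16$, some $4$-regular graph of order $n$ and connectivity~$2$ has exactly $144$ hamiltonian cycles. For each $n \ge 19$, some planar $4$-regular graph of order $n$ and connectivity~$2$ has exactly $320$.}

\bigskip

\noindent \emph{Proof.} Let $D$ be a bead together with a new vertex joined to the corners $1,2,3$. So $D$ is $K_5$ minus an edge if $k = 4$, and the octahedron minus an edge if $k = 5$. Between its two cubic vertices there are $(k-2) + 2 + (k-2) = 2k-2$ hamiltonian paths. To \emph{insert} $D$ into an edge, delete that edge and join its ends to the cubic vertices of a new copy of $D$, one to each. This preserves 4-regularity and, for $k = 5$, planarity.

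Take $T$ from Lemma~2 and join a new vertex $y$ to $b$, to $c$, and twice to $a$. This multigraph is 4-regular, and it is planar for $k = 5$ by Lemma~2(iii). Insert $D$ into $yb$ and into one of the edges $ya$. The result is a simple 4-regular graph $G$, planar for $k = 5$, whose order $m + 2k + 3$ can be any integer from $3k+4$ onwards.

A hamiltonian cycle uses both edges leaving each copy of $D$. Two of these four edges meet $y$, so the cycle avoids $ya$ and $yc$. It therefore amounts to a choice of a hamiltonian $ab$-path in $T$ and of a hamiltonian path between the cubic vertices in each copy of $D$. Hence
$$h(G) = k(2k-2)^2,$$
which is $144$ for $k = 4$ and $320$ for $k = 5$. Since $G$ is hamiltonian and $G - a - y$ is disconnected, its connectivity is~2. \hfill $\Box$

\subsection{Connectivity 3}

\noindent \textbf{Theorem 2.} \emph{For each $n \ge 31$, some $4$-regular graph of order $n$ and connectivity~$3$ has exactly $20\,480$ hamiltonian cycles. For each $n \ge 37$, some polyhedral $4$-regular graph of order $n$ has exactly $81\,250$.}

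\bigskip

\noindent \emph{Proof.} Let $F$ consist of an independent set $X := \{x,y,z\}$, a triangle $x'y'z'$, and beads
$$B_x \text{ attached at } (x';y,z), \qquad B_y \text{ at } (y';z,x), \qquad B_z \text{ at } (z';x,y).$$
Every permutation of $X$ extends to an automorphism of $F$. We obtain $G$ from the disjoint union of $F$ and $T$ by adding the edge $cy$ and attaching beads
$$L \text{ at } (a;y,z) \qquad \text{and} \qquad R \text{ at } (x;z,b);$$
see Fig.~2. The graph $G$ is 4-regular, and its order $m + 5k + 6$ can be any integer from $6k+7$ onwards.

\begin{center}
\begin{tikzpicture}[scale=0.8,
 v/.style={circle,fill,inner sep=1.6pt},
 p/.style={circle,draw,minimum size=7mm,inner sep=0pt}]
\node[v,label=right:{$x$}] (x) at (3,-1.5) {};
\node[v,label=left:{$y$}] (y) at (-3,-1.5) {};
\node[v,label=above:{$z$}] (z) at (0,3) {};
\node[v,label=above:{$x'$}] (xp) at (-0.7,0.4) {};
\node[v,label=above:{$y'$}] (yp) at (0.7,0.4) {};
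\node[v,label=right:{$z'$}] (zp) at (0,-0.7) {};
\node[p] (Bx) at (-2,1.1) {$B_x$};
\node[p] (By) at (2,1.1) {$B_y$};
\node[p] (Bz) at (0,-2) {$B_z$};
\node[p] (L) at (-3.3,2.2) {$L$};
\node[p] (R) at (4,4) {$R$};
\node[draw,minimum size=7mm] (T) at (-6,4) {$T$};
\draw (x)--(Bz)--(y)--(Bx)--(z)--(By)--(x);
\draw (xp)--(yp)--(zp)--(xp) (y)--(L)--(z)--(R);
\draw (T) -- node[pos=0.1,above] {$b$} (R);
\draw (T) -- node[pos=0.15,left] {$c$} (y);
\draw[double,double distance=1.5pt] (T) -- node[pos=0.4,above] {$a$} (L);
\draw[double,double distance=1.5pt] (xp)--(Bx) (yp)--(By) (zp)--(Bz) (x)--(R);
\end{tikzpicture}\\
Fig.~2: The graph $G$ with $T$ and the five attached beads contracted.\\
A double line stands for two edges.
\end{center}

\noindent \textsc{The unused edge.} Let ${\frak h}$ be a hamiltonian cycle of $G$. As $X$ is independent, exactly six edges of ${\frak h}$ meet $X$. Each of $B_x, B_y, B_z, L, R$ is attached to two vertices of $X$, so by Lemma~1 it receives at least one of these six edges. Thus $F - X$ receives at least three. All edges leaving $F - X$ end in $X$, so by parity it receives at least four. Consequently $L$ and $R$ receive exactly one each, and $cy \notin E({\frak h})$.

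\smallskip

\noindent \textsc{The count.} It follows that ${\frak h}$ contains a path $P$ which traverses $L$ from some $p \in \{y,z\}$ to $a$, continues along a hamiltonian $ab$-path of $T$, and traverses $R$ from $b$ to some $q \in \{x,z\}$, with no inner vertex in $X$. Here $p \ne q$, since ${\frak h}$ must also visit $F - X$. By Lemmas~1 and~2, for $(p,q) = (y,x)$, $(z,x)$, and $(y,z)$ there are $k^3$, $k^3$, and $k^2(k-2)$ such paths, respectively. In total this is $k^2(3k-2)$.

The completions of $P$ to a hamiltonian cycle are the hamiltonian $pq$-paths of $F$. By the symmetry of $F$ it suffices to count them for $\{p,q\} = \{x,y\}$. Then $z$ uses both of its edges in $F$, while $x$ and $y$ use one each. The bead $B_z$ is not traversed from $x$ to $y$, since with $P$ this would close a cycle missing $z$. So it is traversed from $x$ to $z'$ or from $y$ to $z'$. These two options are symmetric, and we consider the first.

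Now $x$ uses no edge to $B_y$, and $y$ uses its edge to $B_x$. Hence $B_y$ is traversed from $y'$ to $z$, and $B_x$ from $z$ to $y$. By Lemma~1 there are $k^3$ choices for the three traversals. Each choice is completed in exactly one way: by the edge $z'y'$ if the traversal of $B_x$ contains $x'$, and by the path $z'x'y'$ otherwise. So $F$ has exactly $2k^3$ hamiltonian paths between any two vertices of $X$, and
$$h(G) = 2k^5(3k-2).$$
This is $20\,480$ for $k = 4$ and $81\,250$ for $k = 5$.

\smallskip

\noindent \textsc{Connectivity.} The graph $G - X$ is disconnected. Let $Z$ be a set of at most two vertices. Any two vertices of $X$ are joined by three internally disjoint paths: the two arcs of a cycle passing through $x, B_z, y, B_x, z, B_y$, and a path through the connected graph $G - V(F)$. So $X \setminus Z$ lies in a single component $C$ of $G - Z$.

A vertex outside $Z$ which has a fan to three vertices of $V(C) \cup Z$ lies in $C$, because one path of the fan avoids $Z$. Each vertex of $T$ has a fan to $X$: extend its fan to $\{a,b,c\}$ from $a$ through $L$ to $z$, from $b$ through $R$ to $x$, and by $cy$. So does each vertex of the triangle $x'y'z'$: continue from $x'$ through $B_x$ to $y$, from $y'$ through $B_y$ to $z$, and from $z'$ through $B_z$ to $x$. Thus all vertices outside the five attached beads lie in $V(C) \cup Z$. Finally, each vertex of an attached bead has a fan to the corners $2,3,4$, and hence to the three vertices of attachment. So $G - Z = C$, and $G$ has connectivity~3.

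\smallskip

\noindent \textsc{Planarity.} Let $k = 5$. The contracted graph has the plane drawing of Fig.~2: the triangle lies inside the hexagon $xB_zyB_xzB_y$, the paths $yLz$ and $zRx$ lie outside it, and $T$ lies in the remaining outer face, which is incident with $y$, $L$, and $R$. Regard each double line as one edge and expand $T$ using Lemma~2(iii), reflecting its embedding if necessary. Then restore the double lines and expand the beads. This creates no crossing, since each bead is a wheel and its two edges to a common vertex leave from consecutive corners. \hfill $\Box$

\bigskip

To exclude the edge at $c$, we only needed to know that $R$ receives an edge of the cycle from $X$. A single vertex can serve this purpose.

\bigskip

\noindent \textbf{Proposition 1.} \emph{For each $n \ge 28$, some $4$-regular graph of order $n$ and connectivity~$3$ has exactly $8192$ hamiltonian cycles.}

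\bigskip

\noindent \emph{Proof.} In the preceding construction with $k = 4$, replace $R$ by a vertex $r$ adjacent to $x,y,z,b$, and replace $cy$ by $cx$. The graph is 4-regular of order $m + 23$, where $m \ge 5$ is arbitrary. The connectivity argument still applies: $r$ has a fan to $X$, and the fans in $T$ are now extended from $a$ through $L$ to $z$, by $bry$, and by $cx$.

Every hamiltonian cycle has an edge between $r$ and $X$. The count of six edges therefore shows that $L$ and $r$ receive exactly one edge from $X$ each, and that $cx$ is unused. The path $P$ now runs from some $p \in \{y,z\}$ through $L$, $T$, and $r$ to some $q \in X \setminus \{p\}$. Each of these four pairs $(p,q)$ admits $4^2$ paths, and each path has $2 \cdot 4^3$ completions in $F$. The product is $8192$. \hfill $\Box$

\bigskip

As $9 \cdot 2^{59/6} > 8192$, we can improve the threshold 65 in~\cite[Corollary~2]{Za22}.

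\bigskip

\noindent \textbf{Corollary 1.} \emph{Conjecture~1 has a $3$-connected counterexample of every order $n \ge 57$.}

\section{Discussion}

\noindent \textbf{1.} The construction in Proposition~1 remains non-planar if wheels are used as beads. Indeed, $r$, $F - X$, and the subgraph induced by $V(L) \cup V(T)$ are disjoint and connected, and each is adjacent to all of $X$, so there is a $K_{3,3}$-minor. How far can the constant $81\,250$ for polyhedral graphs be lowered?

\smallskip

\noindent \textbf{2.} Our argument uses the fact that the three vertices $a,b,c$ separate the growing piece from the rest of the graph, so it does not reprove the 4-connected result of~\cite{TZ21}. It also gives no lower bounds, and so does not decide whether 144 is the minimum for large orders, as Zamfirescu~\cite{Za22} expects.

\end{document}
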